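\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dm}{\mathrm{d}_\mu}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

\title{Electroweak contributions to the $\beta$-function for the Higgs self-interaction in the Standard Model beyond three-loop level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analytically compute electroweak contributions to the $\beta$-functions for the Higgs self-coupling $\lambda$ and the Higgs mass parameter at four loops and beyond. At next-to-leading order in $1/N_g$, where $N_g$ is the number of generations, we sum all terms of $\beta_\lambda$ that contain Yukawa couplings or $\lambda^2$, and the corresponding terms of $\beta_{m^2}$, to all loop orders. We also obtain all Yukawa-independent four-loop terms of order $g_s^4$. At four loops we determine every $N_g^2$ term except the purely electroweak ones.
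\end{abstract}

\section{Introduction}

The extrapolation of the Standard Model (SM) to high energies rests on its Renormalization Group functions. The gauge $\beta$-functions are known at four loops \cite{Davies,BKV}. For the Higgs self-coupling $\lambda$ and the mass parameter $m^2$ the last complete order is three loops. It was computed by Chetyrkin and Zoller \cite{CZ12,CZ13} and by Bednyakov, Pikelner and Velizhanin \cite{BPV}, and later extended to general theories \cite{ST}.

Beyond three loops several parts are available. The leading QCD terms are known at four loops \cite{Martin,CZ16}, and the $y_t^4g_s^8$ term follows from the five-loop QCD vacuum energy \cite{BC,MMS}. All four-loop terms without gauge couplings were obtained in \cite{Steudtner}, and those with only $\lambda$ and $g_1$ and no fermion loop are contained in the abelian Higgs model \cite{Ihrig}. The highest power $N_g^{L-1}$ of the number of generations at $L$ loops follows from the large-$N_f$ results of \cite{Pelaggi,Antipin}. These dress the gauge lines of one-loop diagrams with chains of fermion bubbles, and they contain no term with both gauge and Yukawa couplings. To our knowledge no four-loop term of $\beta_\lambda$ that combines electroweak and Yukawa couplings has been computed.

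In this paper we derive the following contributions in the $\overline{\rm MS}$-scheme.
\begin{enumerate}
\item For every $L$, all $N_g^{L-2}$ terms of $\beta_\lambda$ that contain a Yukawa coupling or $\lambda^2$, and all those of $\beta_{m^2}/m^2$ that contain a Yukawa coupling or $\lambda$. The result is in closed form and holds for arbitrary Yukawa matrices.
\item At four loops, all Yukawa-independent terms of order $g_s^4$ or $g_s^2N_g^2$, as well as the $\lambda^2g_s^2$ terms of $\beta_\lambda$ and the $\lambda g_s^2$ terms of $\beta_{m^2}/m^2$ without Yukawa couplings.
\end{enumerate}
This is not the complete four-loop result. Of the $N_g^2$ terms we miss exactly the purely electroweak ones, meaning those made of $g_1$ and $g_2$ alone, apart from an overall factor $\lambda$ or $m^2$. Most terms with fewer powers of $N_g$ also remain unknown.

The running of $\lambda$ decides whether the SM vacuum is stable \cite{Buttazzo}, so it is useful to know the size of electroweak terms beyond three loops. The closed forms also apply to models with many additional fermions, for which the leading order was derived in \cite{Pelaggi,Antipin}.

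The summation of bubble chains goes back to \cite{PMP}. Its relation to the $D$-dimensional fixed point is the basis of the critical-point method \cite{Gracey}, and we use a variant of this idea adapted to two-loop diagrams. A colour-singlet scalar coupled to quarks, or a neutral scalar in QED, was treated at large $n_f$ in \cite{BKM,AB}. The gluonic terms of our formulas overlap with known QCD results and serve as checks.

The next section contains the derivation. We then give the results, compare them with the literature and estimate their size.

\section{Calculation}

We use the conventions of \cite{CZ13}, with the potential $m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$, $D=4-2\e$ and
\begin{equation}
\beta_X=\mu^2\frac{dX}{d\mu^2}=\sum_L\frac{\beta_X^{(L)}}{(16\pi^2)^L}.
\end{equation}
The Yukawa matrices $y_f$, $f=u,d,e$, carry the doublet index on the left. They enter through
\begin{equation}
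Y_{2,f}=\Tr y_fy_f^\dagger,\qquad Y_{4,f}=\Tr(y_fy_f^\dagger)^2,\qquad Y_{ud}=\Tr y_uy_u^\dagger y_dy_d^\dagger,
\end{equation}
where $\Tr$ includes a factor 3 for quarks, and $Y_n=\sum_fY_{n,f}$. The model of \cite{CZ13} has $Y_{2,u}=3y_t^2$, $Y_{4,u}=3y_t^4$, $Y_{ud}=3y_t^2y_b^2$, and so on.

We label the gauge groups by $i=1,2,3$, with $g_3=g_s$. Let $C_i$ be the Casimir of $\Phi$, and $c_i^f$ the sum of the Casimirs of $f_L$ and $f_R$:
\begin{equation}
C_i=(\tfrac14,\tfrac34,0),\quad c_i^u=(\tfrac{17}{36},\tfrac34,\tfrac83),\quad c_i^d=(\tfrac5{36},\tfrac34,\tfrac83),\quad c_i^e=(\tfrac54,\tfrac34,0).
\end{equation}
Each fermion loop without Yukawa vertices gives a factor $N_g$. We keep fixed
\begin{equation}
x_i=b_iN_ga_i,\qquad a_i=\frac{g_i^2}{16\pi^2},\qquad b_i=(\tfrac{20}9,\tfrac43,\tfrac43).
\end{equation}
Terms with $N_g^{L-1}$ are called leading order (LO), and terms with $N_g^{L-2}$ next-to-leading order (NLO). In the rest of this section $\lambda$ and $y^2$ are also divided by $16\pi^2$, and the indices $i$ and $f$ are suppressed where possible.

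We work in Landau gauge with a constant background $\Phi^\dagger\Phi=\phi^2/2$. Bare quantities carry a subscript 0 and are measured in units of the appropriate power of $\mu^\e$. We write $\dm=\mu^2d/d\mu^2$, $\phi_0^2=Z_\Phi\phi^2$ and $\gamma=-\dm\ln Z_\Phi$. The renormalized tree-level potential then obeys
\begin{equation}
(\dm-\e)V_{\rm tree}=\cB(\phi)\equiv\tfrac12(\beta_{m^2}+\gamma m^2)\phi^2+\tfrac14(\beta_\lambda+2\gamma\lambda)\phi^4,
\label{Bdef}
\end{equation}
up to a field-independent term. It therefore suffices to find $\cB$ and $\gamma$.

If every loop that gives a factor $N_g$ is contracted to a point, an NLO diagram has two loops. For the effective potential it is a sunset or a figure-eight. Those with only gauge and ghost lines contain no $\lambda$ or $y_f$. The sunset with two gauge lines and one scalar line already has a factor $g^4\phi^2$, so its counterterm is at most linear in $\lambda$ or $m^2$. The gauge-dependent terms of item 1 thus come from a fermion or scalar loop closed by one dressed gauge line. Counterterms are polynomials in couplings and masses, so we can follow each monomial separately and discard the others.

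\paragraph{The dressed propagator.}
Multiplying every loop by a common factor $1+\mathcal O(\e)$ does not change minimally subtracted Renormalization Group functions \cite{CKT}. We define
\begin{equation}
v=\frac{3-2\e}{3-3\e},\qquad h=\frac{(3-2\e)\,\Gamma(4-2\e)}{6\,\Gamma(1+\e)\,\Gamma^3(2-\e)},\qquad R=\frac{2h}{2-\e},\qquad w=vh,
\label{funcs}
\end{equation}
and divide each loop by $(4\pi)^\e\,\Gamma(1+\e)\Gamma^2(1-\e)/[v\,\Gamma(2-2\e)]$. With $t=\ln(k^2/\mu^2)$ the basic Euclidean integrals become
\begin{equation}
\int_q\frac1{q^2(q+k)^2}=\frac v\e\,e^{-\e t},\qquad (D-1)\int_k\frac{f(k^2)}{k^4}=h\int dt\,e^{-\e t}f(k^2).
\label{measure}
\end{equation}
The massless fermion bubble is proportional to $1/v$ times the first integral. It now equals $x_0e^{-\e t}/\e$, with $x_0=x/(1-x/\e)$. Including the coupling, the sum of all chains is the transverse projector $\mathcal P_{\mu\nu}$ times $e^{\e t}a(t)/k^2$, where
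\begin{equation}
a(t)=\frac{a\,e^{-\e t}}{1-x(1-e^{-\e t})/\e}.
\end{equation}
This is the $D$-dimensional running coupling at the scale $k$. Each order in $x$ is regular at $\e=0$. The integral $J=\int_0^\infty dt\,a(t)$ satisfies $\dm J=-a$.

\paragraph{Extraction of the Renormalization Group functions.}
On functions of the gauge couplings $\dm=-\e\sum_ia_i\partial_{a_i}+\hat\beta$, where $\hat\beta=\sum_ix_i^2\partial_{x_i}$ at LO. Let $L_p=\dm-p\e$. All equations below have the form
\begin{equation}
\cB+L_p\rho=j.
\label{master}
\end{equation}
Here $j$ is known, $\cB$ is independent of $\e$, and $\rho$ and $j$ are power series in the couplings with coefficients regular at $\e=0$. For a monomial $M$ of degree $n$ in the gauge couplings,
\begin{equation}
\e M=\frac{\hat\beta M}{n+p}-L_p\frac{M}{n+p}.
\label{reduce}
\end{equation}
We always have $n+p>0$, so repeated use of this identity solves eq.~\eqref{master}. The solution is unique. Indeed, for $j=0$ the terms of lowest degree satisfy $\cB_n=(n+p)\e\rho_n$, which forces both to vanish.

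For one chain $L_p=x(x-\e)\partial_x-p\e$, and at $x=\e$ both $L_0\rho$ and $\partial_xL_1\rho$ vanish. Hence
\begin{equation}
p=0:\ \ \cB(x)=j\big|_{\e=x},\qquad\qquad p=1:\ \ \cB'(x)=\partial_xj\big|_{\e=x}.
\label{rules}
\end{equation}
For a function $f(\e)$ let $r[f]$ be the regular solution of $L_0r[f]=x[f(x)-f(\e)]$. Then $(a/x)\,r[f]$ is the minimally subtracted value of $f(\e)J$, and $\partial_xr[f]=f'(\e)$ at $x=\e$. The second rule gives
\begin{equation}
p=1,\quad j=x\,g(\e)+r[f]\quad\Longrightarrow\quad\cB=x\av{g+f'},\qquad \av{f}\equiv\frac1x\int_0^xd\e\,f(\e).
\label{one}
\end{equation}

For two chains with couplings $x$ and $z$ we set $\Delta f=xz\,[f(x)-f(z)]/(x-z)$. The factor $xz/(x-z)$ has eigenvalue $-\e$ under $L_0$, so $L_p\Delta=\Delta L_{p+1}$. Since $xz=\Delta x$, we find
\begin{align}
p&=-1,& j&=xz\,f(\e) &&\Longrightarrow& \cB&=xz\av{(\e f)'}_{x,z},\quad \rho=-\Delta r[f],\label{twoa}\\
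p&=0,& j&=xz\,g(\e)+\Delta r[f]&&\Longrightarrow& \cB&=xz\av{g+f'}_{x,z}.\label{twob}
\end{align}
Here $\av{f}_{x,z}$ is the mean value of $f(\e)$ between $x$ and $z$, and $\av f_{x,x}=f(x)$.

\paragraph{The effective potential.}
The relevant part of the potential is
\begin{equation}
V=V_{{\rm tree},0}+V_1+\frac{D-1}2\int_k\tr\ln\Big[\frac{k^2}{e^{\e t}a(t)}+\cM_0^2+\delta\Pi(k)\Big].
\label{V}
\end{equation}
$V_1$ is the one-loop potential of the scalars and fermions. Its pole is $-\Str m^4/(4\e)$, with weight 1 for a real scalar and $-4$ for a Dirac fermion. $\cM^2_{AA'}$ is the gauge boson mass matrix with the couplings removed. $\delta\Pi$ is the transverse one-loop polarization minus its massless value, and is kept to first order.

The only pole of $\delta\Pi$ is $Y_2\cM^2/\e$, as we shall see, and it cancels against $\cM_0^2=(1-Y_2/\e)\cM^2$. The integrand is therefore finite, and so is the contribution of $k<\mu$. For $k>\mu$ we expand in $1/k^2$. Power-divergent terms equal minus their integrals over $k<\mu$ and are finite too. Only the logarithmically divergent terms give poles. They have a soft part, in which the loop momentum in $\delta\Pi$ is of the order of the masses, and a hard part, in which it is of order $k$ \cite{Smirnov}.

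The soft part inserts into $V_1$ the self-energies expanded for $p,m\ll k$. Let $L^A$ and $R^A$ be the left- and right-handed fermion generators and $\theta^A$ the scalar ones. Gauge invariance gives
\begin{equation}
L^Am(\phi)-m(\phi)R^A=m(\theta^A\phi),\qquad\text{hence}\qquad \sum_AL^AmR^A=\tfrac12(c-C)\,m.
\label{gi}
\end{equation}
Under the angular average the fermion self-energy has the numerators $(D-1)\,m$ and $-(D-1)(4-D)\,i\slashed p/D$, and the scalar one has $-4(D-1)p^2/D$. By eq.~\eqref{measure}, the fermion mass term is multiplied by $1+\frac12(c-C)hJ$. The two fermion kinetic terms are multiplied by $1-\frac12\e C_{L,R}RJ$, and the scalar kinetic term by $1-CRJ$. The soft part thus replaces the bare masses in $V_1$ by the finite quantities
\begin{equation}
\hat m_F^2=m_{F,0}^2\,[1+(cR-Ch)J],\qquad \hat m_S^2=m_{S,0}^2\,[1+CRJ].
\label{mhat}
\end{equation}

For the hard part, consider a loop with squared masses $X$ and $Y$. With $q'=q+k$ and $q_\perp$ transverse to $k$, define
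\begin{equation}
I_0=\int_q\frac1{(q^2+X)(q'^2+Y)},\qquad I_1=\int_q\frac{2q_\perp^2-(D-1)\,q\cdot q'}{(q^2+X)(q'^2+Y)}.
\end{equation}
Tadpoles vanish in the hard region. This gives
\begin{equation}
I_1=\tfrac12\big[(D-2)k^2+(D-3)(X+Y)-(X-Y)^2/k^2\big]I_0 .
\end{equation}
A pair of mass eigenstates $l,n$ contributes to $(D-1)\Pi_{AA'}$ as
\begin{equation}
\begin{split}
\text{fermions:}\quad&2(L^A_{ln}L^{A'}_{nl}+R^A_{ln}R^{A'}_{nl})I_1-2(D-1)(L^A_{ln}R^{A'}_{nl}+R^A_{ln}L^{A'}_{nl})m_lm_nI_0,\\
\text{scalars:}\quad&\tfrac12\theta^A_{ln}\theta^{A'}_{nl}\big[k^2+2(X+Y)+(X-Y)^2/k^2\big]I_0.
\end{split}
\end{equation}
The Taylor expansion in the masses requires only massless one-loop integrals. In units of $ve^{-\e t}/\e$ and through second order,
\begin{equation}
\begin{split}
I_0&=1+(1-2\e)\Big[\frac{X+Y}{k^2}-\frac{\e(X^2+Y^2)+2(1+\e)XY}{k^4}\Big],\\
I_1&=(1-\e)k^2+(D-1)\Big[\frac{(1-2\e)(X+Y)}2+\frac{2\e^2XY-\e(1-\e)(X^2+Y^2)}{k^2}\Big].
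\end{split}
\label{Iexp}
\end{equation}
In the same units $\delta\Pi=\Pi_2+\Pi_4/k^2+\dots$. The scalar part of $\Pi_2$ has a pole that cancels against the soft tadpole, and it affects only terms that we discard. For the fermionic part eq.~\eqref{gi} gives
\begin{equation}
\Pi_2=Y_2\cM^2-2\e\cN,\qquad \cN_{AA'}=\tr\big(\{L^A,L^{A'}\}mm^\dagger+\{R^A,R^{A'}\}m^\dagger m\big).
\end{equation}
The trace of $\Pi_4$ over one gauge group is
\begin{equation}
\Pi_4=(1-\e)U_0-\e U_1-4\big[(1-\e-\e^2)T_0-\e^2T_1-(1-2\e)CT\big],
\end{equation}
where
\begin{equation}
\begin{gathered}
U_0=C\tr m_S^4,\qquad U_1=\sum_A\tr(\theta^Am_S^2)^2,\qquad T=\sum m_F^4,\qquad T_0=\sum c\,m_F^4,\\
T_1=\sum_A\tr\big[(L^Amm^\dagger)^2+(R^Am^\dagger m)^2\big].
\end{gathered}
\end{equation}
Eq.~\eqref{mhat} implies $\Str\hat m^4=\Str m_0^4+SJ$ with $S=2RU_0-8(RT_0-hCT)$. In terms of renormalized masses this is $\Str m^4+(a/x)\,r[S]$.

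The finiteness of $V$ now states that
\begin{equation}
\begin{split}
V_{{\rm tree},0}&-\frac{\Str\hat m^4}{4\e}+\frac{w\,\Pi_4}{2\e}\int_0^\infty\!dt\,e^{-\e t}a(t)\\
&-\frac h4\sum_{A,A'}\int_0^\infty\!dt\,e^{\e t}a_A(t)a_{A'}(t)\Big[\cM_0^2+\frac v\e e^{-\e t}\Pi_2\Big]_{AA'}^2=V_{\rm tree}+\rho
\end{split}
\label{finite}
\end{equation}
with a regular $\rho$. We apply $\dm-\e$. This annihilates $V_{{\rm tree},0}$ and turns each integral into minus its integrand at $t=0$. The terms with one chain give
\begin{equation}
\cB+L_1\rho=a\,j(\e)+\frac{a}{4x}\,r[S],\qquad j(\e)=\frac{S-2w\,\Pi_4}{4\e}.
\label{chain}
\end{equation}
The pole of $j$ cancels, as it must. Eq.~\eqref{one} yields
\begin{equation}
\cB=a\,\av{\tfrac12U_0P+\tfrac12U_1w-2T_0P-2(T_0+T_1)\,\e w+2CTQ},
\label{B1}
\end{equation}
where
\begin{equation}
P=R'+\frac{R-(1-\e)w}{\e},\qquad Q=h'+\frac{h-(1-2\e)w}{\e}.
\label{PQ}
\end{equation}

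The last term of eq.~\eqref{finite} gives
\begin{equation}
\cB+(\dm-\e)\rho=\frac h4\sum_{A,A'}a_Aa_{A'}\Big[\cM^2+\frac{v-1}\e\,Y_2\cM^2-2v\cN\Big]_{AA'}^2.
\label{vec}
\end{equation}
Its LO part is solved by eq.~\eqref{twoa} with $f=h$. The LO remainder $\rho$ is proportional to $\phi^4$, and $\gamma$ contains $-Y_2$. At order $y^2$ this adds $2Y_2\rho$ to the right-hand side, and eq.~\eqref{twob} applies. Using $(w-h)/\e-h'=2w-Q$, we get
\begin{equation}
\cB=\sum_{A,A'}a_Aa_{A'}\cM^2_{AA'}\Big\langle\tfrac14\cM^2(\e h)'+Y_2\cM^2\big(w-\tfrac12Q\big)-\cN w\Big\rangle_{x_A,x_{A'}},
\label{B2}
\end{equation}
where all matrices carry the indices $AA'$.

It remains to insert the SM mass matrices. With $m_H^2=m^2+3\lambda\phi^2$ and $m_G^2=m^2+\lambda\phi^2$,
\begin{equation}
\begin{gathered}
U_0=C(m_H^4+3m_G^4),\qquad U_1=2Cm_G^2(m_H^2+m_G^2),\\
T=\frac{\phi^4}4Y_4,\qquad T_0=\frac{\phi^4}4\sum_fc^fY_{4,f},\qquad T_1=T_0+\delta_{i2}\frac{\phi^4}{8}(2Y_{ud}-Y_4).
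\end{gathered}
\end{equation}
For $W^a$ and $B$ the non-zero entries are
\begin{equation}
\begin{gathered}
\cM^2_{aa}=\cM^2_{BB}=-\cM^2_{3B}=\tfrac14\phi^2,\qquad \cN_{aa}=\tfrac14\phi^2Y_2,\qquad\cN_{BB}=\phi^2\sum_fc_1^fY_{2,f},\\
\cN_{3B}=\tfrac1{12}\phi^2(Y_{2,u}-Y_{2,d}+3Y_{2,e}).
\end{gathered}
\end{equation}

\paragraph{The anomalous dimension of the scalar field.}
There is no term $\lambda g^2$ in $\gamma$. The corresponding diagrams are either tadpoles or contain a bubble proportional to $k_\mu$. For the term $y^2g^2$ we need the coefficient of $p^2$ in the two-point function.

Let $s(q)=\slashed q/q^2$ and take two-component traces. The one-loop Yukawa term is $-y^2\int_q\tr[s(q)s(q+p)]$, with pole $y^2p^2/\e$. If both ends of the gauge line lie on this loop, we obtain $-y^2\int_ke^{\e t}a(t)\,[cA_1+\frac12(c-C)A_2]/k^2$ with
\begin{equation}
\begin{split}
A_1&=\mathcal P_{\mu\nu}\int_q\tr[s(q)\gamma_\mu s(q')\gamma_\nu s(q)s(q+p)],\\
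A_2&=\mathcal P_{\mu\nu}\int_q\tr[s(q+p)s(q)\gamma_\mu s(q')s(q'+p)\gamma_\nu].
\end{split}
\end{equation}
In the hard region we expand in $p$ and average over its direction. With $\xi=(D-2)/D$, the second-order term of $s(q+p)$ becomes $-\xi p^2s(q)/q^2$. The first-order terms of the two products in $A_2$ are $-\slashed q\slashed p/q^4$ and $-\slashed p\slashed q'/q'^4$, and $\slashed p\gamma_\mu\slashed p\to-\xi p^2\gamma_\mu$. The remaining integrals are Taylor coefficients of eq.~\eqref{Iexp}:
\begin{equation}
A_1=-2\xi p^2[I_1]_{X^2},\qquad A_2=-\xi p^2\big(2[I_1]_{XY}-4(D-1)[I_0]_X\big).
\end{equation}

The other diagrams correct the one-loop gauge term $-CRJ$. In its integrand the scalar propagator is divided by $1+y^2ve^{-\e t}/\e$. Each vertex $2p_\mu$ receives the correction $y^2\int_q\tr[s(q-p)s(q')\gamma_\mu s(q)]$. The transverse part of this, linear in $p$, is
\begin{equation}
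2p_{\perp\mu}\,y^2\int_q\frac{q\cdot q'}{q^4q'^2}=2p_{\perp\mu}\,(1-\e)\,y^2\frac v\e e^{-\e t}.
\end{equation}
Two vertices and one propagator combine to the factor $2(1-\e)-1=1-2\e$.

The soft region replaces $y_0^2$ by $\hat y^2=y_0^2[1+(cR-Ch)J]$, as in eq.~\eqref{mhat}. Finiteness of the two-point function therefore means
\begin{equation}
\begin{gathered}
Z_\Phi\Big[1-CRJ+\frac{\hat y^2}\e-\frac{y^2\Omega}\e\int_0^\infty dt\,e^{-\e t}a(t)\Big]=1+\rho,\\
\Omega=vR\big[c\,\e(1-\e)^2+(c-C)(1-\e)(1-2\e-\e^2)+C(1-2\e)\big].
\end{gathered}
\end{equation}
We apply $\dm+\gamma$. At LO eq.~\eqref{rules} gives $\gamma=-y^2+CaR(x)$ and $\rho=-C(a/x)\,r[R]$. At order $y^2g^2$ we collect the product of these LO terms and the pole $-y^2/\e$ of $Z_\Phi$, and find
\begin{equation}
\gamma+L_1\rho=y^2\Big[a\,\frac{\Omega-\sigma}\e-\frac ax\,r[\sigma]\Big],\qquad\sigma=(cR-Ch)+CR=R\big(c+\tfrac12\e C\big).
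\end{equation}
The pole cancels again. By eq.~\eqref{one} this part of $\gamma$ equals $-y^2a\av{cF+CG}$, with
\begin{equation}
F=R'+\tfrac13(5+4\e-4\e^2)R,\qquad G=R+\tfrac12\e R'-(1-\e-\e^2)\,vR.
\label{FG}
\end{equation}

\paragraph{QCD corrections to the electroweak chains.}
Without Yukawa couplings, gluons attach only to quark loops. For the terms of item 2 the loop count leaves room only for a two- or three-loop QCD correction to one electroweak bubble. The singlet diagram for $B$, in which two quark triangles exchange two gluons, does not contribute. Its vector part vanishes by Furry's theorem and its axial part by anomaly cancellation.

The formulas above then hold with $a$ replaced by
\begin{equation}
\tilde a=a\big[1-\nu a_s(p_0+p_1\e)-\nu a_s^2p_2\big],\qquad\nu_i=b_i^qN_ga_i,\qquad b^q_{1,2}=\tfrac{11}9,\,1,
\end{equation}
where $a_s=a_3$ and $p_{0,1,2}$ describe the renormalized polarization at $k=\mu$. The running is now
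\begin{equation}
\begin{gathered}
\hat\beta a=a\,(x+d_1\nu a_s+d_2\nu a_s^2),\qquad\hat\beta a_s=-\beta_0a_s^2,\qquad\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_f,\\
d_1=3C_F,\qquad d_2=-\tfrac32C_F^2+\tfrac{133}{12}C_FC_A-\tfrac{11}3C_FT_Fn_f,
\end{gathered}
\end{equation}
with $T_Fn_f=N_g$. In our normalization the bare two-loop polarization \cite{Grozin} at $k=\mu$ is $\nu a_s$ times
\begin{equation}
\frac{C_Fv}{\e^3}\Big[\frac{2(1-2\e)^2(2-2\e+\e^2)}{(2-3\e)(1-3\e)}\,\frac{\Gamma(1+2\e)\Gamma^2(1-2\e)}{\Gamma^2(1+\e)\Gamma(1-\e)\Gamma(1-3\e)}-2+\e-2\e^2\Big].
\end{equation}
Its expansion $d_1/(2\e)+p_0+p_1\e$ gives
\begin{equation}
p_0=C_F\big(\tfrac{35}4-12\zeta_3\big),\qquad p_1=C_F\big(\tfrac{229}8+2\zeta_3-18\zeta_4\big).
\end{equation}
The $\overline{\rm MS}$ constants of the vector correlator \cite{BCKR}, normalized to a one-loop value $\frac53$, are $k_1=C_F(\frac{55}4-12\zeta_3)$ and
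\begin{equation}
\begin{split}
k_2={}&C_F^2\big(-\tfrac{143}6-74\zeta_3+120\zeta_5\big)+C_FC_A\big(\tfrac{44215}{216}-\tfrac{454}3\zeta_3-20\zeta_5\big)\\
&+C_FT_Fn_f\big(-\tfrac{3701}{54}+\tfrac{152}3\zeta_3\big).
\end{split}
\end{equation}
Our scale $\mu^2$ is $e^{5/3}$ times the $\overline{\rm MS}$ one, so that
\begin{equation}
p_2=k_2-\tfrac53(d_2+\beta_0k_1)+\tfrac{25}{18}\beta_0d_1 .
\end{equation}

We remove the powers of $\e$ with eq.~\eqref{reduce}. For $f=\sum f_n\e^n$ let
\begin{equation}
\pi_f=f_1p_0+f_0p_1,\quad W_f=d_1f_1-p_0f_0,\quad X_f=d_2f_1-p_2f_0+\tfrac13\beta_0(\pi_f-d_1f_2).
\end{equation}
The $a_s$-dependent parts of $\cB$ through four loops are
\begin{align}
p=0:&& f\tilde a&\to a\nu a_s\big[W_f+a_sX_f+\tfrac13x(5d_1f_2-2\pi_f)\big],\label{q0}\\
p=-1:&& f\tilde a_A\tilde a_{A'}&\to a_Aa_{A'}a_s\big[(\nu_A+\nu_{A'})(W_f+a_sX_f)+\tfrac16\Xi\,(5d_1f_2-2\pi_f)\big],\label{qm}
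\end{align}
with $\Xi=(\nu_A+\nu_{A'})(x_A+x_{A'})+\nu_Ax_A+\nu_{A'}x_{A'}$. For $\gamma$ we use the first with $f=CR$, and for eq.~\eqref{vec} the second with $f=h$.

In eq.~\eqref{chain} the remainder $(a/x)\,r[S]$ must be corrected as well. By eq.~\eqref{reduce} with $p=0$, its relevant terms are $S_2\,\e a+\frac13(d_1S_2-\pi_S)\,a\nu a_s$. The reduction with $p=1$ then gives
\begin{equation}
\cB=a\nu a_s\big[\tfrac12d_1j_1-p_0j_0+\tfrac1{24}(5d_1S_2-2\pi_S)\big].
\label{q1}
\end{equation}
For the scalar loop $S=2RU_0$ and $2j=U_0(\frac72-\frac{47}{12}\e)+U_1(3-3\e)+\mathcal O(\e^2)$.

Finally, a naively anticommuting $\gamma_5$ is sufficient. Apart from the singlet diagram above, each closed fermion trace depends after integration on at most two momenta and two electroweak Lorentz indices. The only possible antisymmetric structure is $\epsilon_{\mu\nu\rho\sigma}k^\rho p^\sigma$, and it is contracted with a symmetric propagator.

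\section{Results}

We restore the factors $16\pi^2$. The symbol $\av{\,}_i$ denotes the mean over $0<\e<x_i$, and $\av{\,}_{12}$ the mean between $x_1$ and $x_2$. At LO we recover the kind of resummation found in \cite{Pelaggi,Antipin}. With $H=(\e h)'$ it reads
\begin{equation}
\begin{split}
16\pi^2\,\beta_{m^2}^{\rm LO}/m^2={}&6\lambda+Y_2-\sum_iC_ig_i^2R(x_i),\\
16\pi^2\,\beta_\lambda^{\rm LO}={}&12\lambda^2+2\lambda Y_2-Y_4-2\lambda\sum_iC_ig_i^2R(x_i)\\
&+\tfrac1{16}\big[3g_2^4H(x_2)+2g_1^2g_2^2\av H_{12}+g_1^4H(x_1)\big].
\end{split}
\label{LO}
\end{equation}

Our main result follows from eqs.~\eqref{Bdef}, \eqref{B1}, \eqref{B2} and \eqref{FG}. To all loop orders, the gauge-dependent NLO terms of item 1 are
\begin{align}
(4\pi)^4\,\Delta\beta_\lambda={}&\lambda^2\sum_iC_ig_i^2\av{24P+16w}_i+2\lambda\,\eta\notag\\
&+2\sum_{i,f}g_i^2Y_{4,f}\av{C_iQ-c_i^f(P+2\e w)}_i+g_2^2(Y_4-2Y_{ud})\av{\e w}_2\notag\\
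&-\tfrac18Y_2\big[3g_2^4Q(x_2)+2g_1^2g_2^2\av Q_{12}+g_1^4Q(x_1)\big]\notag\\
&+g_1^2g_2^2\big(\tfrac23Y_{2,u}+\tfrac13Y_{2,d}+Y_{2,e}\big)\av w_{12}\notag\\
&-g_1^4\big(\tfrac29Y_{2,u}-\tfrac19Y_{2,d}+Y_{2,e}\big)w(x_1),\label{mainl}\\[4pt]
(4\pi)^4\,\Delta\beta_{m^2}/m^2={}&12\lambda\sum_iC_ig_i^2\av{P+w}_i+\eta,\label{mainm}
\end{align}
where
\begin{equation}
\eta=\sum_{i,f}g_i^2Y_{2,f}\av{c_i^fF+C_iG}_i.
\end{equation}
The gauge-independent NLO terms are the ordinary two-loop ones. The functions are defined in eqs.~\eqref{funcs}, \eqref{PQ} and \eqref{FG}. Their expansions, which give the coefficients through five loops, are
\begin{align}
h&=3-4\e-\tfrac53\e^2+(6\zeta_3-2)\e^3+(9\zeta_4-8\zeta_3-\tfrac73)\e^4+\dots,\notag\\
R&=3-\tfrac52\e-\tfrac{35}{12}\e^2+(6\zeta_3-\tfrac{83}{24})\e^3+(9\zeta_4-5\zeta_3-\tfrac{65}{16})\e^4+\dots,\notag\\
w&=3-3\e-2\e^2+(6\zeta_3-\tfrac{26}9)\e^3+(9\zeta_4-6\zeta_3-\tfrac{35}9)\e^4+\dots,\notag\\
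P&=1-\tfrac{39}4\e+(18\zeta_3-\tfrac{233}{18})\e^2+(36\zeta_4-13\zeta_3-\tfrac{309}{16})\e^3+\dots,\notag\\
Q&=1-9\e+(18\zeta_3-\tfrac{82}9)\e^2+(36\zeta_4-22\zeta_3-\tfrac{122}9)\e^3+\dots,\notag\\
F&=\tfrac52-6\e+(18\zeta_3-\tfrac{1625}{72})\e^2+(36\zeta_4-10\zeta_3-\tfrac{1625}{72})\e^3+\dots,\notag\\
G&=\tfrac34\e-\tfrac{19}{12}\e^2+(9\zeta_3-\tfrac{1243}{144})\e^3+\dots\,.
\end{align}

At four loops eqs.~\eqref{mainl} and \eqref{mainm} give
\begin{align}
\frac{\Delta\beta_\lambda^{(4)}}{N_g^2}={}&\lambda^2\big(\tfrac43g_2^6+\tfrac{100}{81}g_1^6\big)\big(144\zeta_3-\tfrac{1028}9\big)+2\lambda\,\eta_4\notag\\
&+g_s^6(Y_{4,u}+Y_{4,d})\big(\tfrac{43648}{729}-\tfrac{512}9\zeta_3\big)+g_2^6\big(\tfrac{188}{27}Y_4+\tfrac{32}9Y_{ud}\big)\notag\\
&+g_1^6\Big[Y_{4,u}\big(\tfrac{432100}{19683}-\tfrac{3200}{243}\zeta_3\big)+Y_{4,d}\big(\tfrac{22900}{19683}+\tfrac{1600}{243}\zeta_3\big)+Y_{4,e}\big(\tfrac{154100}{2187}-\tfrac{1600}{27}\zeta_3\big)\Big]\notag\\
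&+g_2^8Y_2\big(\tfrac{164}{27}-12\zeta_3\big)+g_1^8\big(\tfrac{1900}{243}Y_{2,u}+\tfrac{1100}{243}Y_{2,d}+\tfrac{11300}{729}Y_{2,e}-\tfrac{100}9\zeta_3Y_2\big)\notag\\
&+\tfrac8{2187}g_1^2g_2^2\big(25g_1^4+15g_1^2g_2^2+9g_2^4\big)\big(17Y_{2,u}+29Y_{2,d}+5Y_{2,e}-81\zeta_3Y_2\big),\label{l4}\\[4pt]
\frac{\Delta\beta_{m^2}^{(4)}}{N_g^2\,m^2}={}&\lambda\big(\tfrac43g_2^6+\tfrac{100}{81}g_1^6\big)\big(72\zeta_3-\tfrac{538}9\big)+\eta_4,\label{m4}
\end{align}
with
\begin{equation}
\begin{split}
\eta_4={}&g_s^6(Y_{2,u}+Y_{2,d})\big(\tfrac{256}9\zeta_3-\tfrac{26000}{729}\big)+g_2^6Y_2\big(8\zeta_3-\tfrac{1739}{162}\big)\\
&+g_1^6\Big[Y_{2,u}\big(\tfrac{3400}{243}\zeta_3-\tfrac{716275}{39366}\big)+Y_{2,d}\big(\tfrac{1000}{243}\zeta_3-\tfrac{228775}{39366}\big)+Y_{2,e}\big(\tfrac{1000}{27}\zeta_3-\tfrac{205975}{4374}\big)\Big].
\end{split}
\end{equation}

The mixed QCD--electroweak terms of item 2 follow from eqs.~\eqref{q0}--\eqref{q1}. With $\kappa=\frac34g_2^4+\frac{11}{36}g_1^4$ they are
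\begin{align}
\delta\beta_\lambda^{(4)}={}&2\lambda\,\omega+N_g\lambda^2g_s^2\kappa\,(-2740+1728\zeta_3+576\zeta_4)\notag\\
&+N_gg_s^4\big(\tfrac38g_2^6+\tfrac18g_1^2g_2^4+\tfrac{11}{72}g_1^4g_2^2+\tfrac{11}{72}g_1^6\big)X_h\notag\\
&-N_g^2g_s^2\big(\tfrac32g_2^8+\tfrac13g_1^2g_2^6+\tfrac{13}{27}g_1^4g_2^4+\tfrac{55}{81}g_1^6g_2^2+\tfrac{55}{54}g_1^8\big)\big(\tfrac{169}6+24\zeta_3-24\zeta_4\big),\label{l4s}\\[4pt]
\delta\beta_{m^2}^{(4)}/m^2={}&\omega+N_g\lambda g_s^2\kappa\,(-1534+1056\zeta_3+288\zeta_4),\label{m4s}
\end{align}
where
\begin{equation}
\begin{split}
\omega&=-N_gg_s^4\kappa\,X_R+N_g^2g_s^2\big(g_2^6+\tfrac{55}{81}g_1^6\big)\big(\tfrac{229}3+32\zeta_3-48\zeta_4\big),\\
X_R&=-\tfrac{9400}9+\tfrac{4520}3\zeta_3-264\zeta_4-400\zeta_5+N_g\big(\tfrac{3208}{27}-\tfrac{352}3\zeta_3+32\zeta_4\big),\\
X_h&=-\tfrac{10705}9+\tfrac{4784}3\zeta_3-264\zeta_4-400\zeta_5+N_g\big(\tfrac{3676}{27}-128\zeta_3+32\zeta_4\big).
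\end{split}
\end{equation}

No three- or four-loop coefficient of $\beta_\lambda$ or $\beta_{m^2}$ was used in the derivation, so the known results provide independent checks.
\begin{itemize}
\item The three-loop result \cite{CZ13} has 41 coefficients linear in $N_g$ that belong to item 1, 31 in $\beta_\lambda$ and 10 in $\beta_{m^2}$. Eqs.~\eqref{mainl} and \eqref{mainm} reproduce all of them. Examples in $\beta^{(3)}_\lambda/N_g$ are
\[
-141\lambda^2g_2^4,\quad -\tfrac{115}{36}y_t^4g_1^4,\quad -12y_t^2y_b^2g_2^4,\quad \tfrac{215}{18}y_t^2g_1^6,\quad -\tfrac{635}{36}\lambda y_t^2g_1^4 .
\]
The values $W_R=-45+48\zeta_3$ and $W_h=-51+48\zeta_3$ give the eight three-loop terms of order $g_s^2N_g$.
\item For a general colour group the $g_s^6$ terms of eq.~\eqref{l4} and of $\eta_4$ are $y_t^4$ and $y_t^2$, respectively, times
\[
d_RC_FT_F^2n_f^2\big(\tfrac{10912}{243}-\tfrac{128}3\zeta_3\big),\qquad d_RC_FT_F^2n_f^2\big(\tfrac{64}3\zeta_3-\tfrac{6500}{243}\big),
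\]
where $d_R$ is the number of colours. They agree with eqs.~(3.4) and (3.6) of \cite{CZ16}.
\item By eq.~\eqref{mhat}, the function $R$ also governs the mass of a vector-like fermion. Eq.~\eqref{q0} with $f=R$ and $\nu=x=\frac43T_Fn_fa$ therefore predicts two colour structures of the four-loop mass anomalous dimension with several representations. We obtain $\frac{271}3+296\zeta_3-480\zeta_5$ and $\frac{460}{27}-160\zeta_3+96\zeta_4$, as in eq.~(3.25) of \cite{CZ17}.
\item The $\zeta_4$ terms of eqs.~\eqref{l4s} and \eqref{m4s} equal the $\zeta_3$ terms of $\frac12(\beta^{(1)}\!\cdot\partial\beta^{(3)}-\beta^{(3)}\!\cdot\partial\beta^{(1)})$, as expected from the no-$\pi$ relations \cite{BC18,Jack}.
\end{itemize}

The closed forms also determine the behaviour at high orders. The functions $h$ and $R$ are analytic for $|\e|<5/2$, and so are $P$ and $F$. Since $h(1)=1/6$ and $R(1)=1/3$, the pole of $v$ gives
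\begin{equation}
w\simeq Q\simeq\frac1{18(1-\e)},\qquad G\simeq\frac1{9(1-\e)}\qquad(\e\to1).
\end{equation}
The radius of convergence in $x_i$ thus drops from $5/2$ at LO to $1$ at NLO. For example, the coefficient of $\lambda^2C_ig_i^2$ behaves as $-\frac89\ln(1-x_i)$, and that of $Y_2g_2^4$ has a simple pole.

Additional fermions without Yukawa couplings only change the relation between $x_i$ and $g_i^2$ in eqs.~\eqref{LO}--\eqref{mainm}. In the variable $K=3x$ of \cite{Antipin} the singularity lies at $K=3$, even for an abelian group. The $1/N_f$ expansion of $\beta_\lambda$ therefore meets a singularity well before the point $K=15/2$ at which the abelian fixed point is placed.

To see the size of the new terms we take $N_g=3$ and the couplings at $\mu=M_t$ used in \cite{CZ13}, namely $y_t=0.94$, $g_s=1.1644$, $g_2=0.6484$ and $\lambda=0.13$. With $g_1$ and the light Yukawa couplings neglected, the largest new contributions to $\beta_\lambda^{(4)}/(16\pi^2)^4$ are
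\begin{equation}
10^{-8}\times\big(\underbrace{-3.2}_{\lambda g_s^4g_2^4}\ \underbrace{-\,2.9}_{g_s^2g_2^8}\ \underbrace{+\,2.4}_{\lambda g_s^2g_2^6}\ \underbrace{+\,1.9}_{g_s^4g_2^6}\ \underbrace{+\,1.8}_{y_t^4g_2^6}\ \underbrace{-\,1.0}_{y_t^2g_2^8}\big).
\end{equation}
Each is less than one percent of the $y_t^4g_s^6$ term, which is $1.3\times10^{-5}$ \cite{CZ16}. They do not affect present conclusions on vacuum stability. This does not bound the four-loop terms that we have not computed.

\section{Conclusions}

We have extended the three-loop $\beta$-functions for $\lambda$ and $m^2$ of \cite{CZ13} by two classes of higher-order terms. Eqs.~\eqref{mainl} and \eqref{mainm} give, at every loop order, the next-to-leading power of $N_g$ for all terms of $\beta_\lambda$ with Yukawa couplings or $\lambda^2$ and for their counterparts in $\beta_{m^2}$. Generation mixing is included. Eqs.~\eqref{l4s} and \eqref{m4s} add mixed QCD--electroweak four-loop terms, among them all Yukawa-independent ones of order $g_s^4$.

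The four-loop $N_g^2$ coefficient is now known up to its purely electroweak part, which requires fermion loops with three and four gauge legs. The new terms are small at the scale of the top mass. They provide exact tests for a complete four-loop calculation and for any higher order.

\end{document}
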